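\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}(E)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\osc}{\operatorname{osc}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A direct proof of a square function estimate]{A direct proof of a square
function estimate for uniformly rectifiable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the $L^2$ square function estimate of Martikainen
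and Mourgoglou for uniformly rectifiable measures. It works directly with big pieces
of bi-Lipschitz images, and needs neither $\alpha$-numbers nor a corona decomposition.
\end{abstract}

\maketitle

\section{Introduction}

The square functions in this note are built from the following kernels. Throughout,
$0<n<d$ are integers, $\beta>0$, and balls are closed.
\begin{defn}
A real Borel function $S(x,y)$, defined for distinct $x,y\in\R^d$, belongs to
$K_{n+\beta}(\R^d)$ if
\[
|S(x,y)|\lesssim\frac{1}{|x-y|^{n+\beta}}
\qquad\text{and}\qquad
|S(x,y)-S(x,y')|\lesssim\frac{|y-y'|}{|x-y|^{n+\beta+1}},
\]
the second bound being required for $|y-y'|\le|x-y|/2$.
\end{defn}
A measure $\mu$ with support $E$ is $n$-ADR if $\mu(B(x,r))\sim r^n$ for all $x\in E$
and $r>0$. Thus $E$ is unbounded, which is also the convention of \cite{MM}.
\begin{defn}
An $n$-ADR measure $\mu$ in $\R^d$ is $n$-UR (uniformly rectifiable) if for each
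$x\in E$ and $r>0$ some map $g\colon B_n(0,r)\subset\R^n\to\R^d$ with
$\operatorname{Lip}(g)\lesssim1$ satisfies $\mu(B(x,r)\cap g(B_n(0,r)))\gtrsim r^n$.
\end{defn}
We use this definition in its standard bi-Lipschitz form, due to David \cite{Da} and
Jones \cite{Jo} (see also \cite[Corollary 1.2]{Sc}): for each $x\in E$ and $r>0$ there
are a compact set $G\subset B_n(0,r)$ and a map $g\colon G\to E\cap B(x,r)$ with
\begin{equation}\label{eq:bp}
|g(s)-g(t)|\sim|s-t|\quad(s,t\in G),\qquad \mu(g(G))\gtrsim r^n.
\end{equation}

Let $\D$ be a system of David--Christ cubes on $E$. The cubes of side length
$\ell(Q)=2^{-j}$ partition $E$, these partitions are nested, and $Q\subset R$ is
understood to include $\ell(Q)\le\ell(R)$. Each cube has $\diam Q\le\ell(Q)$,
$\mu(Q)\sim\ell(Q)^n$, and a centre $z_Q\in Q$ with
$d(z_Q,E\setminus Q)\gtrsim\ell(Q)$. Let $W_Q$ be the Whitney regions of \cite{MM}.
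All that matters about them is that they partition $\R^d\setminus E$ and that
$d(x,E)\sim|x-z_Q|\sim\ell(Q)$ for $x\in W_Q$. Put
$\widehat R=\bigcup_{Q\subset R}W_Q$.

Fix any $\kappa>1$. For $x\notin E$ write
\[
Tf(x)=\int_E S(x,y)f(y)\,d\mu(y),\qquad
U(x)=\sup_L\Big|\int_L S(x,y)\,d\HH^n(y)\Big|,
\]
where $L$ runs over the $n$-planes with
\begin{equation}\label{eq:adm}
\kappa^{-1}d(x,E)\le d(x,L)\le\kappa\,d(x,E),
\end{equation}
and let $dm(x)=d(x,E)^{2\beta-(d-n)}\,dx$. The estimate we are after is
\begin{equation}\label{eq:SF}
\int_{\R^d\setminus E}|Tf|^2\,dm\lesssim\int_E|f|^2\,d\mu,\qquad f\in L^2(\mu).
\end{equation}
For $n$-ADR $\mu$ and $S\in K_{n+\beta}(\R^d)$, the $T1$ theorem
\cite[Theorem 3.2]{HMMM} reduces it to
\begin{equation}\label{eq:t1}
\int_{\widehat R}|T1|^2\,dm\lesssim\mu(R),\qquad R\in\D.
\end{equation}
We give a new proof of the following theorem of Martikainen and Mourgoglou \cite{MM}.

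\begin{thm}\label{thm:main}
Let $\mu$ be $n$-UR in $\R^d$ and let $S\in K_{n+\beta}(\R^d)$. Assume that
\begin{equation}\label{eq:car}
\int_{\widehat R}U^2\,dm\lesssim\ell(R)^n,\qquad R\in\D.
\end{equation}
Then \eqref{eq:SF} holds.
\end{thm}
In \cite{MM} condition \eqref{eq:adm} is written as $d(x,L)\sim d(x,E)$. Since
$\kappa>1$ is arbitrary, the choice of the implicit constant there is immaterial.
The theorem extends estimates for convolution kernels in codimension one by David and
Semmes \cite{DS} and by Hofmann, Mitrea, Mitrea and Morris \cite{HMMM}.

The proof in \cite{MM} verifies \eqref{eq:t1} by means of two ingredients:
\begin{enumerate}
\item Tolsa's Carleson estimate for the $\alpha$-numbers \cite[Theorem 1.2]{To}, which
approximates $\mu$ in each ball by a flat measure. It rests on the corona
decomposition of David and Semmes.
\item A treatment of the tail of the kernel, which one $\alpha$-number does not see.
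The kernel is cut into annuli, and the planes and densities of all the ancestors of a
cube are compared by telescoping and \cite[Lemma 3.4]{To}.
\end{enumerate}
We need neither. We replace $\mu$ by its restriction to a big piece, the
parametrisation of the piece by an affine map, and the density by a constant. This is
the single chain \eqref{eq:chain} below. Its errors, tails included, are square
summable by Schur's test and Plancherel's theorem. Each cube uses just one plane, and
no two planes are ever compared. The only fact about UR measures that we quote is
\eqref{eq:bp}.

\begin{rem}
The individual tools are known. Lemma \ref{lem:osc} is the usual almost orthogonality
estimate, with a supremum over test functions as in Wilson \cite{Wi}.
Lemma \ref{lem:aff} is the $L^2$ theorem of Dorronsoro \cite{Do}, whose familiar Fourier
proof tolerates a tail. Treating parametrisation and density separately is Tolsa's
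method for Lipschitz graphs \cite[Theorem 1.1]{To}; Krandel \cite{Kr} uses it with
very big pieces of bi-Lipschitz images to get weak Carleson conditions in metric
spaces. The passage from a big piece to $\mu$ is the $Tb$ mechanism of \cite{Se} and
\cite{HMMM}, with a stopping time as in \cite[Part IV]{DS}. The plane is located with a
bump function, as in \cite{MM} and \cite{To}. Our contribution is to combine these
tools, for test functions with tails, so that (1) and (2) both drop out.
\end{rem}

\section{Proof of the square function bound}

We begin with two $L^2$ estimates that have nothing to do with rectifiability. Put
$\epsilon=\min(1,\beta/2)$. For a ball $B=B(z,r)$ in a Euclidean space let
$w_B(y)=(1+|y-z|/r)^{-1}$, and let $\Phi(B)$ consist of the real functions $\phi$ on
that space such that, for all $y,y'$,
\[
|\phi(y)|\le w_B(y)^{n+\beta},\qquad
|\phi(y)-\phi(y')|\le\frac{|y-y'|}{r}\max\big(w_B(y),w_B(y')\big)^{n+\beta+1}.
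\]
We call $\phi$ \emph{adapted} to $B$ if these bounds hold up to a constant factor. The
second then follows from the first when $|y-y'|\gtrsim r+|y-z|$. For example,
$w_B^{n+\beta}$ is adapted to $B$. A family of balls $B_i=B(z_i,r_i)$ is
\emph{separated} if $r_i\in2^{\mathbb Z}$ and the balls of each given radius have
uniformly bounded overlap.

If $\sigma$ is $n$-ADR and $B$ is centred on $\spt\sigma$, set
\[
f_B=\frac{\int f\,w_B^{n+\beta}\,d\sigma}{\int w_B^{n+\beta}\,d\sigma},\qquad
\osc_\sigma(f,B)=\frac1{r^n}\sup_{\phi\in\Phi(B)}\Big|\int\phi\,(f-f_B)\,d\sigma\Big|.
\]

\begin{lem}\label{lem:osc}
For a separated family centred on $\spt\sigma$ and $f\in L^2(\sigma)$,
\[
\sum_i\osc_\sigma(f,B_i)^2\,r_i^n\lesssim\|f\|_{L^2(\sigma)}^2.
\]
\end{lem}
\begin{proof}
Given $\phi_i\in\Phi(B_i)$, choose $\lambda_i\in[-1,1]$ so that the adapted function
$\psi_i=\phi_i-\lambda_iw_{B_i}^{n+\beta}$ has $\int\psi_i\,d\sigma=0$. Then
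$\int\phi_i(f-f_{B_i})\,d\sigma=\langle f,\psi_i\rangle$. By duality it suffices to show
that $\|\sum a_i\psi_i\|_2^2\lesssim\sum a_i^2r_i^n$ for finite real sums.

Separation and regularity give $\sum_{r_j=s}w_{B_j}^{n+\beta}\lesssim1$ for each $s$.
Hence $\sum_{r_j=s}|\psi_j|\lesssim1$ and
$\sum_{r_j=s}|\psi_j(y)-\psi_j(z)|\lesssim\min(1,|y-z|/s)$. As $\psi_i$ has mean zero,
for $r\le s$ we get
\begin{align*}
\sum_{j:\,r_j=s}|\langle\psi_i,\psi_j\rangle|
&\lesssim\int|\psi_i(y)|\Big(\frac{|y-z_i|}{s}\Big)^{\epsilon}d\sigma(y)
\lesssim\Big(\frac rs\Big)^{\epsilon}r^n&&\text{if }r_i=r,\\
\sum_{i:\,r_i=r}|\langle\psi_i,\psi_j\rangle|
&\lesssim\int|\psi_j|\,d\sigma\lesssim s^n&&\text{if }r_j=s.
\end{align*}
With $N_r^2=\sum_{r_i=r}a_i^2r^n$, the Cauchy--Schwarz inequality now gives
\[
\Big\|\sum a_i\psi_i\Big\|_2^2
\lesssim\sum_{r\le s}(r/s)^{\epsilon/2}N_rN_s\lesssim\sum_rN_r^2.\qedhere
\]
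\end{proof}

For a Lipschitz map $g\colon\R^n\to\R^d$ and a ball $B\subset\R^n$ of radius $r$, set
\[
\Omega(g,B)=\min_{A\text{ affine}}\ \frac1{r^{n+1}}\int_{\R^n}|g-A|\,w_B^{n+\beta+1}\,dt.
\]

\begin{lem}\label{lem:aff}
If $g$ is Lipschitz and constant outside a bounded set, then for a separated family
in $\R^n$,
\[
\sum_i\Omega(g,B_i)^2\,r_i^n\lesssim\|\nabla g\|_2^2.
\]
\end{lem}
\begin{proof}
We may take $g$ compactly supported. Define
$\widehat{g_r}=\widehat g\,1_{\{|\xi|\le1/r\}}$ and
\[
D_{r,u}(t)=\frac{g(t+ru)-g(t)}{r}-\nabla g_r(t)u,\qquad t,u\in\R^n.
\]
For any $t\in B_i$, the competitor $A(s)=g(t)+\nabla g_{r_i}(t)(s-t)$ shows that
\[
\Omega(g,B_i)\lesssim\int_{\R^n}|D_{r_i,u}(t)|\,(1+|u|)^{-n-\beta-1}\,du.
\]
The map $g\mapsto D_{r,u}$ has Fourier multiplier
$r^{-1}(e^{iru\cdot\xi}-1-iru\cdot\xi\,1_{\{r|\xi|\le1\}})$. This is
$O(|\xi||u|^{1+\epsilon}(r|\xi|)^\epsilon)$ if $r|\xi|\le1$, and
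$O(|\xi|(r|\xi|)^{-1})$ otherwise. By Plancherel's theorem,
\[
\Big(\sum_{r\in2^{\mathbb Z}}\|D_{r,u}\|_2^2\Big)^{1/2}
\lesssim(1+|u|)^{1+\epsilon}\|\nabla g\|_2.
\]
Since $\epsilon<\beta$, bounded overlap and Minkowski's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $R\in\D$, apply \eqref{eq:bp} at $z_R$ with $r$ a small multiple of $\ell(R)$.
This gives a set $F=g(G)\subset R$ with $\mu(F)\ge2\theta\mu(R)$, where $\theta>0$ does
not depend on $R$. Let
\[
\G(R)=\{Q\subset R:\ \mu(Q\cap F)\ge\theta\mu(Q)\}.
\]
To obtain \eqref{eq:t1} it is enough to prove
\begin{equation}\label{eq:good}
\sum_{Q\in\G(R)}\int_{W_Q}|T1|^2\,dm\lesssim\mu(R),\qquad R\in\D.
\end{equation}
Indeed, the maximal subcubes of $R$ not in $\G(R)$ cover a part of $F$ of measure at
most $\theta\mu(R)$, so their total measure is at most $(1-\theta)\mu(R)$. Apply
\eqref{eq:good} to each of them and repeat. Side lengths decrease at each step, so every
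$Q\subset R$ is eventually counted, and the total is
$\lesssim\sum_k(1-\theta)^k\mu(R)\lesssim\mu(R)$.

Fix $R$. Extend $g$ to $\R^n$ with $\operatorname{Lip}(g)\lesssim1$ and $g=z_R$ outside
$B_n(0,2\ell(R))$. The image of $\mu|_F$ under $(g|_G)^{-1}$ gives mass
$\lesssim\rho^n$ to every ball of radius $\rho$. So it has a density $h$ with
$0\le h\lesssim1_G$, and $\int_F\phi\,d\mu=\int(\phi\circ g)h\,dt$.

For $Q\in\G(R)$ pick $t_Q\in G$ with $g(t_Q)\in Q$, and let $B_Q=B(g(t_Q),\ell(Q))$ and
$B_Q'=B_n(t_Q,\ell(Q))$. Both families are separated, because $g$ is Lipschitz and only
boundedly many cubes of side length $r$ lie within distance $Cr$ of a given point. Put
\[
\eta(Q)=\osc_\mu(1_F,B_Q)+\Omega(g,B_Q')+\osc_{dt}(h,B_Q').
\]
By the two lemmas,
\begin{equation}\label{eq:eta}
\sum_{Q\in\G(R)}\eta(Q)^2\ell(Q)^n
\lesssim\mu(F)+\|\nabla g\|_2^2+\|h\|_2^2\lesssim\mu(R).
\end{equation}
Since $m(W_Q)\lesssim\ell(Q)^{n+2\beta}$, the bound \eqref{eq:good} follows from
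\eqref{eq:eta}, \eqref{eq:car} and the pointwise estimate
\begin{equation}\label{eq:point}
|T1(x)|\lesssim\ell(Q)^{-\beta}\eta(Q)+U(x),\qquad Q\in\G(R),\ x\in W_Q,
\end{equation}
which we now prove.

Translate and dilate so that $t_Q=0$, $g(0)=0$ and $\ell(Q)=1$. Then $B_Q$ and $B'_Q$
are the unit balls, with weight $w=(1+|\cdot|)^{-1}$, and $\delta:=d(x,E)\sim|x|\sim1$.
The size bound on $S$ gives $|T1(x)|\lesssim1$, so we may assume that $\eta=\eta(Q)$
is below a small constant.

Let $A$ attain the minimum in $\Omega(g,B_Q')$. We check that $A$ is bi-Lipschitz.
Since $|g(t)|\lesssim|t|$, we have $\int|A|w^{n+\beta+1}\lesssim1$, so the coefficients
of $A$ are bounded. The set $G_Q=G\cap g^{-1}(Q)$ lies in $B_n(0,C)$, and
\begin{equation}\label{eq:mass}
|G_Q|\gtrsim\int_{G_Q}h\,dt=\mu(Q\cap F)\gtrsim1.
\end{equation}
By Chebyshev's inequality, $|g-A|\lesssim\eta$ on at least half of $G_Q$. By Fubini's
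theorem, this half contains two points $s,t$ with $|s-t|\sim1$ and with $s-t$ in any
prescribed direction. For them $|A(s)-A(t)|\ge|g(s)-g(t)|-C\eta\gtrsim1$. Thus $A$ is
bi-Lipschitz onto an $n$-plane $L$, and its Jacobian is a constant $J\sim1$.

Let $\phi$ be adapted to $B_Q$. We have $w\circ A\sim w$ on $\R^n$ and
$w\circ g\sim w$ on $G$. Hence $\phi\circ A$ is adapted to $B_Q'$, and
$|\phi\circ g-\phi\circ A|\,h\lesssim|g-A|\,w^{n+\beta+1}$. Let $a=(1_F)_{B_Q}$ and
$b=h_{B_Q'}$. Using the three terms of $\eta$ in turn, we get
\begin{equation}\label{eq:chain}
\begin{split}
a\int\phi\,d\mu&=\int(\phi\circ g)\,h\,dt+O(\eta)\\
&=\int(\phi\circ A)\,h\,dt+O(\eta)=b\int\phi\circ A\,dt+O(\eta).
\end{split}
\end{equation}
By \eqref{eq:mass}, $a\sim b\sim1$. So with $c=b/(aJ)\sim1$,
\begin{equation}\label{eq:flat}
\Big|\int\phi\,d\mu-c\int_L\phi\,d\HH^n\Big|\lesssim\eta
\qquad\text{for all $\phi$ adapted to $B_Q$.}
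\end{equation}

This forces $L$ to satisfy \eqref{eq:adm}. If $d(x,L)<\delta/\kappa$, then
$\phi(y)=(\delta-|y-x|)_+$ vanishes on $E$ while $\int_L\phi\,d\HH^n\gtrsim1$. If
$d(x,L)>\kappa\delta$, then $\phi(y)=(\kappa\delta-|y-x|)_+$ vanishes on $L$ while
$\int\phi\,d\mu\gtrsim1$. For small $\eta$, either case contradicts \eqref{eq:flat}.

Finally, take $0\le\chi\le1$ with $\operatorname{Lip}(\chi)\lesssim1$, such that
$\chi(y)=0$ for $|y-x|\le\delta/(2\kappa)$ and $\chi(y)=1$ for $|y-x|\ge\delta/\kappa$.
The function $\phi=\chi\,S(x,\cdot)$ equals $S(x,\cdot)$ on $E\cup L$. It is adapted to
$B_Q$ by the kernel bounds, since $|x-y|\sim1+|y|$ on $\spt\chi$. Therefore
\eqref{eq:flat} gives $|T1(x)|\lesssim\eta+U(x)$, which is \eqref{eq:point}.
\end{proof}

\begin{rem}
The argument also recovers the two theorems on which \cite{MM} relies.

For the $T1$ theorem, let $x\in W_Q$ and $B=B(z_Q,\ell(Q))$. Cutting off the kernel as
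above gives
\[
|Tf(x)|\lesssim\ell(Q)^{-\beta}\osc_\mu(f,B)+|f_B|\,|T1(x)|,
\]
and $|f_B|\lesssim\inf_QM_\mu f$, where $M_\mu$ is the Hardy--Littlewood maximal
operator. So \eqref{eq:t1} implies \eqref{eq:SF} by Lemma \ref{lem:osc} and Carleson's
embedding theorem.

For Tolsa's estimate, recall that $\ell(Q)^{n+1}\alpha(Q)$ is the infimum over $c\ge0$
and $n$-planes $L$ of $\sup_\phi|\int\phi\,d\mu-c\int_L\phi\,d\HH^n|$, where $\phi$ is
$1$-Lipschitz and supported in $B(z_Q,3\ell(Q))$. By \eqref{eq:flat} and the trivial
bound $\alpha(Q)\lesssim1$, we have $\alpha(Q)\lesssim\eta(Q)$ for $Q\in\G(R)$. Then
\eqref{eq:eta} and the iteration after \eqref{eq:good} give
$\sum_{Q\subset R}\alpha(Q)^2\mu(Q)\lesssim\mu(R)$.
\end{rem}

\end{document}
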